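\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Metric Covering with Arbitrary Hard Capacities:\\ Optimal Expansion and Near-Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric capacitated covering, a set of points must be assigned to as few of the given balls as possible without exceeding their capacities. A constant approximation is NP-hard unless the balls may be expanded by a factor of at least $3$. Bandyapadhyay [ESA 2020] obtained one with expansion $4.24$ for uniform capacities and $5$ for capacities that grow with the radius. He asked whether any constant expansion suffices for arbitrary capacities. We give two algorithms for arbitrary capacities. The first is a $5$-approximation with the optimal expansion $3$. The second is a $(1+\eps)$-approximation with expansion $\mathrm{poly}(1/\eps)$, and we show that a polynomial dependence on $1/\eps$ is necessary. For uniform and monotonic capacities we also obtain ratio $2$ with expansion $3$, which matches the integrality gap of the natural LP.
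\end{abstract}

\section{Introduction}
Let $P$ be a finite set of points in a metric space with distance $d$, and let $\mathcal B$ be a finite family of balls. The ball $B_i$ has a center $c_i$, a radius $r_i$ and a positive integer capacity $U_i$. We identify it with the set of points of $P$ within distance $r_i$ of $c_i$. A \emph{cover} is a subfamily of $\mathcal B$ together with an assignment of every point to a selected ball containing it, such that $B_i$ receives at most $U_i$ points. No ball may be selected twice. We seek a cover with the minimum number $\OPT$ of balls. With equal capacities this is \emph{Metric Capacitated Covering} (MCC). If $r_i>r_k$ implies $U_i\ge U_k$, it is \emph{Metric Monotonic Capacitated Covering} (MMCC). We call the unrestricted problem \emph{Metric General Capacitated Covering} (MGCC).

Wolsey's greedy algorithm \cite{Wolsey} approximates all three problems within $O(\log|P|)$, and they are as hard as set cover. This has led to the study of bicriteria algorithms. An \emph{$(\alpha,\beta)$-approximation} selects at most $\alpha\cdot\OPT$ balls, respects all capacities, and may assign to $B_i$ any point within distance $\beta r_i$ of $c_i$. For $\beta<3$, achieving $\alpha=o(\log|P|)$ is still NP-hard, even without capacities \cite{BBIV}.

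Bandyapadhyay, Bhowmick, Inamdar and Varadarajan \cite{BBIV} obtained constant $\alpha$ with $\beta=6.47$ for MCC and $\beta=9$ for MMCC. Bandyapadhyay \cite{B} lowered these factors to $4.24$ and $5$, with $\alpha=6000$. Bandyapadhyay and Basu Roy \cite{BR} gave a $(15,6.47)$-approximation for MCC. Two questions on general metrics are posed in \cite{B}: whether the expansion can be brought closer to $3$, and whether MGCC has any $(O(1),O(1))$-approximation.

\subsection{Our Results and Techniques}
We answer both questions. We also show that the ratio tends to $1$ as the expansion grows. All algorithms are deterministic and run in polynomial time.

\begin{itemize}
\item MGCC has a $(5,3)$-approximation (Theorem~\ref{thm:five}). Thus the optimal expansion is attained with no assumption on the capacities.
\item MCC and MMCC have a $(2,3)$-approximation (Theorem~\ref{thm:two}). No rounding of the natural LP has a better ratio, whatever the expansion.
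\item For every $\eps\in(0,1)$, MGCC has a $(1+\eps,O(\eps^{-18}))$-approximation (Theorem~\ref{thm:scheme}). To our knowledge, ratio $1+\eps$ with constant expansion was not known in general metrics even for MCC. Unless $\mathrm{P}=\mathrm{NP}$, MGCC requires expansion $\Omega(\eps^{-1/2})$ for this ratio (Theorem~\ref{thm:hard}).
\end{itemize}

The first algorithm rounds the natural LP. Without monotonicity, the largest ball through a point may lack the capacity to replace the others. We therefore let a fractional ball pay in two ways. While its capacity is comparatively small, it pays for each unit of flow removed from it. Later it pays with its opening value when it is absorbed. The first payment resembles the linearization of soft capacities by Jain and Vazirani \cite{JV}. The second algorithm alternates a merging step of \cite{BBIV} with a count of the variables at an extreme point. Such counts are used for vertex cover with hard capacities \cite{CGW,Kao,Wong}.

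The third algorithm must go beyond the natural LP, so it improves an integral solution in rounds. The current solution defines a hierarchy of clusters. Isolated clusters are solved exactly. Long clusters are cut into cells, each containing enough balls to pay for a constant additive error, as in Li's work on capacitated $k$-median \cite{Li}. The main obstacle is that an optimal solution may use small balls far from every current ball of similar size. We prove that a greedily built list can imitate a $\Theta(\eps)$ fraction of those balls at almost no loss. Each round then closes a $\Theta(\eps)$ fraction of the gap to $\OPT$. The analysis of the list extends the exchange argument for $k$-center with outliers \cite{CKMN}, and cluster boundaries are chosen by shifting \cite{HM}.

\subsection{Related Work}
When all radii are equal, algorithms for capacitated $k$-center \cite{An,CHK} give a $(1,O(1))$-approximation, as noted in \cite{BBIV}. With different radii this is impossible: for every $\beta$, some ratio greater than $1$ is NP-hard even for MCC \cite{BBIV}. The same paper gives a $(4,3)$-approximation for monotonic capacities when balls may be copied. Vertex cover with hard capacities was studied in \cite{CN,CGW,Kao,Wong}. Reductions to trees and trade-offs between size and expansion also appear for the uncapacitated non-uniform $k$-center problem \cite{CGK,BP}.

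\subsection{Paper Outline}
Section~\ref{sec:prelim} states the LP, and Section~\ref{sec:old} recalls the earlier approach. Sections~\ref{sec:five} and~\ref{sec:two} treat expansion $3$. Section~\ref{sec:scheme} gives the $(1+\eps)$-approximation and the lower bound. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
We refer to balls and points by their indices. Centers need not belong to $P$, and distinct points may be at distance zero. We assume that a cover exists, that no ball is empty, and that $U_i\le|P|$. Let $\LP\le\OPT$ be the value of the natural relaxation
\[
\begin{aligned}
\text{minimize}\quad &\textstyle\sum_i y_i\\
\text{s.t.}\quad &\textstyle\sum_i x_{ij}=1 &&\forall j,\\
&\textstyle\sum_j x_{ij}\le U_iy_i &&\forall i,\\
&0\le x_{ij}\le y_i\le 1 &&\forall i,j,\\
&x_{ij}=0 &&\forall i,\ \forall j\notin B_i .
\end{aligned}
\]
We call $x_{ij}$ the \emph{flow} from $i$ to $j$. The following facts come from the integrality of flows and the triangle inequality.

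\begin{observation}\label{obs}
\begin{enumerate}
\item If some expanded balls can send at least one unit of flow to each point within their capacities, then an integral assignment to them can be found in polynomial time.
\item Replacing each point by $t$ copies and multiplying the capacities by $t$ does not change which subfamilies form a cover with a given expansion. An LP solution carries over at the same cost.
\item If $B_i\cap B_k\ne\emptyset$ and $r_k\le r_i$, then $B_k$ lies within distance $3r_i$ of $c_i$.
\end{enumerate}
\end{observation}

\section{Overview of the Algorithms of \cite{BBIV,B}}\label{sec:old}
Both algorithms divide the balls into heavy and light ones by their $y$-values. They repeatedly open a light ball that can serve the most points. This frees capacity in heavy balls, which use it to absorb other light balls. Finally, each heavy ball and the balls it absorbed are represented by their largest members. The last step needs monotonicity, and it can put a center three balls away from a point it serves. In \cite{B}, part of the fractional solution is also scaled up, so that a point can be completed before all its light balls are rounded.

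We keep the greedy choice, the absorption and the scaling. However, a heavy ball will absorb only balls that are no larger than itself, so the last step is not needed.

\section{Expansion 3 for Arbitrary Capacities}\label{sec:five}
Take an optimal LP solution $(x,y)$ and apply Observation~\ref{obs} with $t=24$, so that every capacity is at least $24$. Ball $i$ is \emph{heavy} if $y_i>3/5$ and \emph{light} if $0<y_i\le3/5$. Let $H$ be the set of heavy balls. We open them with the flows $x_{hj}$ and put $\eta_j=\sum_{h\in H}x_{hj}$.

A light ball $i$ has a \emph{mass} $m_i$, initially $\frac53y_i\le1$, and a \emph{profile} $a_{ij}$, initially $x_{ij}/y_i\le 1$. These values only decrease. The ball is \emph{live} while $m_i>0$. Every point is initially \emph{active} and is eventually \emph{finished}. Define
\[
u_i=\sum_{j\text{ active}}a_{ij}\le U_i,\qquad
\sigma_j=\sum_i m_ia_{ij},\qquad
\rho_j=\sigma_j-\tfrac23(1-\eta_j).
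\]
Initially $\rho_j=1-\eta_j$. We maintain the following invariant. A finished point receives at least one unit of flow from open balls. An active point $j$ receives at least $1-\rho_j$, including at least $x_{hj}$ from each $h\in H$. An open ball $s$ may perform three operations, all of which preserve the invariant.

\begin{description}
\item[Absorb] mass $\delta$ of $i$. Lower $m_i$ by $\delta$ and send $\delta a_{ij}$ from $s$ to each active $j$. This uses capacity $\delta u_i$.
\item[Trim] $a_{ij}$ by $\delta$, for an active $j$. Lower $a_{ij}$ by $\delta$ and send $m_i\delta$ from $s$ to $j$.
\item[Take] an active point $j$ with $\rho_j>0$. Each $h\in H$ withdraws $x_{hj}$ from $j$, and $s$ sends $e_j=\eta_j+\rho_j\le1$ to $j$. The point becomes finished.
\end{description}

Before each iteration below, all active points with $\rho_j\le0$ are declared finished. A live ball $i$ \emph{touches} $h\in H$ if $a_{ij}>0$ for some active $j\in B_h$.

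\paragraph{Phase 1.} For each $h\in H$ in turn, repeat the following while some ball of radius greater than $r_h$ touches $h$. Open such a ball $s$ of maximum capacity. It absorbs all its own mass. It then trims the entries $a_{ij}$ with $i$ live, $r_i>r_h$ and $j\in B_h$ active, until it is full or all these entries are zero.

From now on, every ball touching $h$ has radius at most $r_h$.

\paragraph{Phase 2.} Repeat the following while an active point exists. Such a point has $\sigma_j>0$, so it lies in a live ball. Choose a live ball $b$ maximizing
\[
g=\min\{U_b,\ \text{number of active points in }B_b\},
\]
and a set $Y$ of $g$ active points of $B_b$. Note that $u_i\le g$ for every live $i$. Call a live ball \emph{strong} if its capacity is at least $g$. Let $\mu_j$ be the total mass of the strong balls containing $j$. Choose $k\in Y$ maximizing $\mu_k$, and put $\mu=\min\{1,\mu_k\}$. Open a strong ball $s$ of maximum radius containing $k$, and do the following.
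\begin{enumerate}
\item If $\mu<2/3$, then $s$ takes the points of $Y$ one by one. It stops if the next point would raise its flow above $U_s-\mu g$.
\item The ball $s$ absorbs total mass $\mu$ from the strong balls containing $k$, starting with all its own mass.
\item Each heavy ball spends the capacity freed in Step~1 on absorbing balls that touch it. It stops when this capacity is spent or no ball touches it.
\end{enumerate}

\subsection{Analysis}
An opened light ball loses all its mass, so it is never opened again. Step~2 uses capacity at most $\mu g$, so all capacities are respected.

Every flow sent by a ball $s$ goes to a point of a ball that intersects $B_s$ and is no larger. That ball is $B_s$ or $B_h$ in Phase~1, and $B_b$ in Step~1. In Steps~2 and~3 it is the absorbed ball. The expansion is therefore at most $3$.

To count the opened balls we use the potential
\[
\Phi=\sum_{i\text{ light}}m_i\Bigl(1+\frac{u_i}{U_i}\Bigr).
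\]
It never increases, and initially $\Phi\le\frac{10}3\sum_{i\text{ light}}y_i$.

\begin{lemma}\label{lem:drop}
All but at most $2|H|$ iterations decrease $\Phi$ by at least $2/3$.
\end{lemma}

\begin{proof}
In Phase~1, every ball that $s$ absorbs or trims has capacity at most $U_s$. Each unit of flow sent by $s$ thus decreases $\Phi$ by at least $1/U_s$. The ball $s$ becomes full except possibly in the last iteration for $h$. This gives at most $|H|$ exceptions.

In Phase~2, suppose a heavy ball $h$ fails to spend its freed capacity. Then no ball touches it, so $\sigma_j=0$ for all active $j\in B_h$. These points are finished before the next iteration, and no capacity of $h$ is ever freed again. This gives at most $|H|$ further exceptions.

Consider any other iteration of Phase~2. Step~2 decreases $\Phi$ by at least $\mu$, so assume $\mu<2/3$. Then $\mu_j\le\mu$ for all $j\in Y$. Taking $j$ lowers $u_i$ by $a_{ij}$. The balls that are not strong have $U_i<g$, so this decreases $\Phi$ by at least $(\sigma_j-\mu)/g$. Taking $j$ also frees capacity $\eta_j$, which absorbs mass at least $\eta_j/g$ in Step~3. Since $\eta_j\le e_j\le1$,
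\[
\eta_j+\sigma_j-\mu=e_j+\tfrac23(1-\eta_j)-\mu
\ \ge\ \bigl(\tfrac23-\mu\bigr)+\tfrac13e_j
\ \ge\ \max\bigl\{\tfrac23-\mu,\ (1-\mu)e_j\bigr\}.
\]
If all $g$ points of $Y$ are taken, the total decrease is at least $\mu+(2/3-\mu)=2/3$.

Otherwise $U_s-\mu g<g$, which implies $g>12$ because $U_s\ge24$. The taken points have $\sum e_j>U_s-\mu g-1\ge(1-\mu)g-1$. The total decrease is then at least
\[
\mu+(1-\mu)^2-\frac1g\ \ge\ \frac34-\frac1{12}=\frac23.\qedhere
\]
\end{proof}

The number of open balls is thus at most $3|H|+\frac32\cdot\frac{10}3\sum_{i\text{ light}}y_i\le5\cdot\LP$.

All numbers have polynomial length. In Phase~1 the products $m_ia_{ij}$ change only by additions and subtractions. In Phase~2 the profiles are fixed, and each of the polynomially many absorptions needs at most one division, by some $u_i$. Observation~\ref{obs} now gives the following.

\begin{theorem}\label{thm:five}
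MGCC has a polynomial-time $(5,3)$-approximation. It selects at most $5\cdot\LP$ balls.
\end{theorem}

\section{Monotonic and Uniform Capacities}\label{sec:two}
Take an optimal LP solution $(x,y)$. Let $L=\{i:y_i>0\}$ and fix $a_{ij}=x_{ij}/y_i$ for $i\in L$. Let $H$ be the set of open balls, initially empty. Consider the following LP, in which $z_{hj}$ exists for $h\in H$ and $d(c_h,j)\le3r_h$:
\[
\min\sum_{i\in L}w_i\quad\text{s.t.}\quad
\sum_{i\in L}a_{ij}w_i+\sum_{h\in H}z_{hj}=1\ \ \forall j,\qquad
\sum_jz_{hj}\le U_h\ \ \forall h,\qquad 0\le w\le1,\ z\ge0 .
\]
We maintain that $|H|$ plus its optimum is at most $\LP$. Initially $w=y$ shows this. In each iteration, compute an optimal extreme point, delete from $L$ the balls with $w_i=0$, and apply the first case that fits.

\begin{enumerate}
\item \emph{Some $w_s=1$.} Move $s$ to $H$ and set $z_{sj}=a_{sj}$.
\item \emph{Some point $k$ has $z_{hk}=0$ for all $h$.} The balls $i\in L$ with $a_{ik}>0$ have total $w$-value at least $1$. Let $s$ be the one of largest radius, with ties broken by largest capacity. For these balls choose $0\le\delta_i\le w_i$ with $\delta_s=w_s$ and $\sum_i\delta_i=1$. Lower each $w_i$ by $\delta_i$, move $s$ to $H$, and set $z_{sj}=\sum_i\delta_ia_{ij}$. The load of $s$ is at most $\sum_i\delta_iU_i\le U_s$, and its points are within distance $3r_s$.
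\item \emph{Otherwise,} open all balls of $L$, with flows $a_{ij}w_i$, and stop.
\end{enumerate}

The first two cases add one ball to $H$ and decrease $\sum_iw_i$ by one, so they preserve the invariant. In the third case no upper bound on $w$ is tight, so the extreme point has at most $|P|+|H|$ positive variables. At least $|P|$ of them are $z$-variables. Hence $|L|\le|H|$, and at most $2|H|\le2\cdot\LP$ balls are open.

\begin{theorem}\label{thm:two}
MMCC, and hence MCC, has a polynomial-time $(2,3)$-approximation. It selects at most $2\cdot\LP$ balls.
\end{theorem}

The factor $2$ is tight for this LP. If two balls of capacity $U$ both contain all of $U+1$ points, then $\LP=1+1/U$, but both balls are needed under any expansion.

\section{Near-Optimal Size for Arbitrary Capacities}\label{sec:scheme}
We first solve an auxiliary problem on trees. We then describe one round of improvement and analyze its repetition.

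\subsection{Tree Instances}
A \emph{tree instance} consists of a rooted tree with an integer demand at each node, and a set of \emph{items} with integer capacities $u_i$. All these integers are nonnegative and polynomially bounded. Each item is attached to one or more nodes, and it \emph{reaches} those nodes and their descendants. A \emph{solution} is a set of items with a flow that meets all demands, in which each item sends at most its capacity to nodes it reaches.

A set $M$ of \emph{marked} nodes is \emph{admissible} if every item attached to several nodes is attached only to marked ones. Place a \emph{bank} at each marked node. A \emph{scenario} is a solution with two additional freedoms:
\begin{itemize}
\item an item may use its capacity to deposit flow in the bank of any marked node it reaches;
\item a bank may pay out any amount of flow to its node and the descendants of its node.
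\end{itemize}
A \emph{plan} is a probability distribution on scenarios in which each bank's expected payment is at most its expected deposit. Its \emph{cost} is the expected number of items used. In particular, every solution is a plan.

\begin{lemma}\label{lem:tree}
Let $M$ be admissible and suppose a plan of cost $\pi$ exists. Given $M$, one can find a solution with at most $\pi+6|M|$ items in polynomial time.
\end{lemma}

\begin{proof}
\emph{Concavity.} Consider a subtree in which every item is attached to a single node, and declare any set of these items free. Let $h_v(m)$ be the largest demand in the subtree of $v$ that can be met by the free items and at most $m$ others, all attached in that subtree.

To compute $h_v$, first take the total capacity of the free items at $v$ and the $m$ largest other items at $v$, a concave function of $m$. Form its max-plus convolution with the functions of the children, and truncate at the total demand of the subtree. Both operations preserve concavity. Thus $h_v$ is concave and computable in polynomial time.

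This solves the case $M=\emptyset$ exactly. Otherwise, also mark the root and all lowest common ancestors of marked nodes. There are now at most $2|M|$ marks.

\emph{Removing unmarked subtrees.} Delete each maximal subtree without marks, with root $v$ say, and move its demand to the parent of $v$. Replace its items by new items at that parent with capacities $h_v(m)-h_v(m-1)$, $m\ge1$, where no item is free. Plans carry over by using the first $m$ new items in place of $m$ old ones.

Solutions also carry back. The new items have total capacity at most the moved demand. By exchanging flow with other items that reach the parent, we may assume they serve only that demand. By concavity, $m$ of them serve at most $h_v(m)$, which $m$ old items can do.

The remaining unmarked nodes form at most $2|M|$ paths, each directly above a marked node. We call them \emph{chains}.

\emph{Rounding a chain.} For a set $X$ of items of a chain, let $u(X)$ be its total capacity. Let $w(X)$ be the least amount of the chain's demand that it must leave unmet. By Hall's theorem, for $w\ge0$ we have $w(X)\le w$ exactly when, in every top segment of the chain, the demand exceeds the capacity of $X$ by at most $w$.

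Construct $Y(w)$ by scanning the chain from the top. While the scanned segment violates this condition, choose its largest unchosen item. Let $Y(w,m)$ be $Y(w)$ padded with the largest remaining items until it has $m$ items or none remain. We claim:
\begin{enumerate}
\item[(i)] Any $X$ with $w(X)\le w$ can be turned into a superset of $Y(w)$ by replacing items with items of at least the same capacity.
\item[(ii)] For a random set $X$, the set $X^*=Y(\E w(X),\lceil\E|X|\rceil+1)$ has fewer than $\E|X|+2$ items and satisfies $w(X^*)\le\E w(X)$ and $u(X^*)\ge\E u(X)$.
\end{enumerate}

For (i), suppose $X$ contains all earlier choices but not the next choice $e$. Then $X$ has an unchosen item in the scanned segment, and we replace it by $e$. Shorter segments are satisfied by the earlier choices, and the other segments lose no capacity.

For (ii), let $N_\tau(X)$ count the items of $X$ with capacity less than $\tau$. Declare the items of capacity at least $\tau$ free. By concavity and Jensen's inequality, some set $X'$ has $w(X')\le\E w(X)$ and $N_\tau(X')\le\lceil\E N_\tau(X)\rceil$. By (i),
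\[
N_\tau\bigl(Y(\E w(X))\bigr)\le\lceil\E N_\tau(X)\rceil .
\]
Taking $\tau$ large gives the size bound.

For any $\tau$, either $X^*$ contains all items of capacity at least $\tau$, or its padding consists only of such items. In the second case it has at least $\lceil\E|X|\rceil+1-\lceil\E N_\tau(X)\rceil$ of them. In both cases it has at least $\E[|X|-N_\tau(X)]$. Summing over $\tau=1,2,\dots$ gives $u(X^*)\ge\E u(X)$.

\emph{An LP.} Contract each chain to one node carrying its total demand $D$. The LP chooses, for each chain, a distribution of $X$ over the polynomially many sets $Y(w,m)$ with integral $w\le D$. The chain acts as a single item at its node, with cost $\E|X|$. It sends at most $\E u(X)$ in total and at most $D-\E w(X)$ to its own node. Every other item $i$ sends a total flow $f_i\le u_i$ at cost $f_i/u_i$. All demands must be met.

A plan gives a feasible point of no greater cost. Average its flows, and replace each chain set $X$ by $Y(w(X),|X|)$, which is at least as good by (i). The banks can be bypassed, since a depositor reaches every node its bank pays.

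Solve the LP and replace each chain's distribution by $X^*$. By (ii) this supports the same flows and adds at most $4|M|$ to the cost.

The other items are attached only to marked nodes. Attribute each unit of their flow to a node of attachment through which it passes, and fix the total at each marked node. Take an optimal extreme point of the resulting transportation LP. Its number of positive variables is at most $2|M|$ plus the number of saturated items. Selecting every item it uses therefore adds at most $2|M|$ to the cost.
\end{proof}

\subsection{Seeds and Zones}
Let $\gamma=\Theta(\eps)$ be sufficiently small, with $1/\gamma\ge10$ an integer. Put
\[
K=\gamma^{-2},\qquad \Lambda=121K^4 .
\]
Apply Observation~\ref{obs} with $t=2$, so that all capacities are even. The \emph{level} $\ell(i)$ of a ball is the least integer with $r_i\le\Lambda^{\ell(i)}$. Balls of radius zero get a level so low that $\Lambda^{\ell(i)+2}$ is smaller than every positive distance. We consider the polynomially many levels between the lowest and the highest.

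The algorithm maintains a cover $S$ by expanded balls, together with its assignment. It also maintains a set $A\supseteq S$ of balls called \emph{seeds}, and a number $R$. Initially $S$ comes from Theorem~\ref{thm:five}, $A=S$ and $R=10K^2$. There are $K$ rounds. A round begins by increasing $R$ by $3t$ for some $t\in\{1,\dots,K\}$, so $R\le13K^2$ throughout. We describe the round for one value of $t$; the algorithm tries them all.

Distances to seeds are measured to their centers. Let $A_a$ be the set of seeds of level at most $a$. Let $G_a$ be the graph on $A_a$ that joins seeds at distance at most $30K^2\Lambda^a$. Let $W_a$ be the set of points within distance $R\Lambda^a$ of a seed in $A_a$. Such a point \emph{belongs} to that seed's component of $G_a$.

As $2R+4\le30K^2$, this component is unique, and points of $W_a$ at distance at most $4\Lambda^a$ belong to the same component. We maintain the following invariant, which holds initially and survives any increase of $A$ or $R$:
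\begin{equation}\label{inv}
\text{Each point assigned to $s\in S$ lies in $W_{\ell(s)}$ and belongs to the component of $s$ in $G_{\ell(s)}$.}
\end{equation}

\paragraph{Nodes.} We partition each $A_a$ into \emph{nodes} of level $a$, working upwards. The \emph{units} of level $a$ are the nodes of level $a-1$ and the single seeds of level $a$. Inductively, a unit has diameter at most $\Lambda^a$, so it lies in one component of $G_a$. Two units are adjacent if an edge of $G_a$ joins them.

A component with fewer than $K^2$ units is \emph{small} and becomes one node. Any other component is \emph{big}. In a big component, pick a maximal set of units at pairwise hop distance more than $2K^2$, and assign each unit to a closest picked unit. The resulting classes are nodes, called \emph{cells}.

Any two units of a node are within $4K^2$ hops. The node thus has diameter at most $(4K^2+1)(30K^2+1)\Lambda^a\le\Lambda^{a+1}$, as the induction requires. A cell contains all units within $K^2$ hops of its picked unit, and hence at least $K^2$ units. Making each node the parent of its units gives a forest with $|A|$ leaves. Therefore the set $M_0$ of cells satisfies
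\begin{equation}\label{cells}
|M_0|\le|A|/(K^2-1).
\end{equation}

\paragraph{Zones.} The sets $W_a$ increase with $a$, and they exhaust $P$ by \eqref{inv}. The points of $W_a\setminus W_{a-1}$ that belong to one component of $G_a$ form a \emph{zone} of level $a$. The zone is small or big according to its component.

Ball $i$ is \emph{regular} if $B_i\subseteq W_{\ell(i)}$, and \emph{remote} otherwise. All seeds are regular. A remote ball is \emph{cut} if it meets more than one zone.

\begin{lemma}\label{lem:cut}
A remote ball $i$ meets at most two zones, each of level at least $\ell(i)$. In a given round, each ball is cut for at most one value of $t$.
\end{lemma}

\begin{proof}
Let $a$ be the least level such that $B_i$ meets $W_a$. All of $B_i$ is within $13K^2\Lambda^a+2\Lambda^{\ell(i)}$ of a seed in $A_a$. If $a<\ell(i)$, the ball would be regular. Hence $a\ge\ell(i)$, and the same estimate shows that $B_i\subseteq W_{a+1}$ for every value of $t$. Each of $B_i\cap W_a$ and $B_i\setminus W_a$ lies in a single zone, since its diameter is at most $2\Lambda^a$.

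A cut ball thus meets $W_a$ without being contained in it, and by the inclusion just shown only one level $a$ can have this role over all $t$. The distances from the points of $B_i$ to $A_a$ lie in an interval of length $2\Lambda^a$. This interval contains at most one of the possible values of $R\Lambda^a$.
\end{proof}

The nonempty intersections of a remote ball with zones are its \emph{pieces}. A piece inherits the center and level of its ball $i$. Its capacity is $U_i/2$ if the ball is cut, and $U_i$ otherwise.

\subsection{Lists of Pieces}
\begin{lemma}\label{lem:list}
For each zone $Z$ one can compute distinct pieces $f_1,f_2,\dots$ in $Z$ and disjoint nonempty \emph{blocks} $F_1,F_2,\dots\subseteq Z$ with the following properties. Write $g_q=|F_q|$, with $g_q=0$ beyond the end of the list.
\begin{enumerate}
\item[(a)] Let $C$ be a subset of a piece $o$ in $Z$, of size at most the capacity of $o$. If $o\notin\{f_1,\dots,f_{q-1}\}$, then $g_q\ge|C\setminus(F_1\cup\dots\cup F_{q-1})|$.
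\item[(b)] If $Z$ is big, then $F_q\subseteq f_q$ and $g_q$ is at most the capacity of $f_q$.
\item[(c)] If $Z$ is small, then $g_1\ge g_2\ge\cdots$. For each $m$, the set $F_1\cup\dots\cup F_m$ can be assigned to $f_1,\dots,f_m$ within their capacities, each piece $f$ serving points within $10K^2\Lambda^{\ell(f)}$ of its center.
\item[(d)] If $Z$ is small and $m\le K$, then no $m$ unexpanded pieces in $Z$ can serve more than $g_1+\dots+g_m$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
In a big zone, repeatedly choose an unused piece that can serve the most points outside the earlier blocks, and let those points be its block. This gives (a) and (b).

Let $Z$ be small. At step $q\le K+1$, for each level $b$, take the sets
\[
\{j\in Z:\ d(c_f,j)\le3q\Lambda^b\},\qquad f\in\{f_1,\dots,f_{q-1}\},\ \ell(f)\le b,
\]
and merge intersecting ones. Call the resulting disjoint sets \emph{$b$-pools}. Pools only grow with $q$ and with $b$. The \emph{domain} $D^q(o)$ of a piece $o$ is the union of $o$ and the $\ell(o)$-pools that meet $o$. After step $K+1$ the domains stay fixed. A domain lies within $(1+6K(K+1))\Lambda^{\ell(o)}\le10K^2\Lambda^{\ell(o)}$ of its center.

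We maintain an assignment in which each chosen piece $f_p$ serves exactly $g_p$ points of its domain. The \emph{gain} of an unused piece is the largest number of points it can serve, within its domain and capacity, while the chosen pieces keep these loads. Let $f_q$ have maximum gain, and let $g_q$ be the minimum of this gain and $g_{q-1}$, where $g_0=\infty$. Stop if $g_q=0$ or no piece is left.

Starting from any assignment with the prescribed loads, there are $g_q$ point-disjoint augmenting paths from $f_q$. They pass only through chosen pieces, and end at points that no chosen piece serves. Apply such paths to our assignment, and let $F_q$ be the set of their endpoints. This gives (c). Property (a) follows by induction on $q$, since both $g_{q-1}$ and the gain of $o$ are at least the required amount.

For (d), suppose $m\le K$ pieces serve $N$ points. We show the following for $q=1,\dots,m+1$. Before step $q$, there is a set $O_q$ of at most $m-q+1$ unused pieces such that they and the chosen pieces can together serve $N$ points within the domains $D^q$. Here each $f_p$ has load $g_p$, and each piece of $O_q$ has load at most $g_{q-1}$. The case $q=m+1$ is (d), and the case $q=1$ is trivial.

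The load of a piece in $O_q$ is at most its gain, and hence at most $g_q$. We are done if $g_q=0$ or $O_q=\emptyset$. Otherwise let $s=f_q$. If $s\in O_q$, raise its load to $g_q$ by augmenting paths, possibly taking points from other members of $O_q$, and remove it from $O_q$.

If $s\notin O_q$, take $g_q$ augmenting paths from $s$. If they all end at unserved points, apply them and discard any member of $O_q$. Otherwise, extend each path that ends at a point served by a member of $O_q$ by appending that member. The level of an extended path is the highest level of its pieces. Choose an extended path of minimum level $b$, and let $o$ be its last piece. Every extended path has a first piece $e$ of level at least $b$. We claim that
\begin{equation}\label{swallow}
D^q(o)\subseteq D^{q+1}(e).
\end{equation}

Let $Q$ be the union of $s$ and the $b$-pools of step $q$ that meet $s$. It contains $D^q(s)$. The domain of a chosen piece of level at most $b$ lies in a single $b$-pool, so it is contained in $Q$ whenever it meets $Q$. Following the two paths from $s$, we see that $D^q(o)$ and $D^q(e)$ both meet $Q$. As $\ell(o)\le b$, the piece $o$ itself meets $Q$.

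At step $q+1$, one $b$-pool $Q^+$ contains all points of $Z$ within $3\Lambda^b$ of $Q$. It contains $o$, and hence $D^q(o)$. The $\ell(e)$-pool containing $Q^+$ meets $D^q(e)$, so it meets $e$. It is therefore part of $D^{q+1}(e)$, which proves \eqref{swallow}.

Let $n_0$, $n_1$ and $n_2$ count the paths ending at unserved points, at $o$, and at other members of $O_q$. The load $\lambda$ of $o$ is at most $g_q=n_0+n_1+n_2$. Redirect $\min\{n_2,\lambda-n_1\}$ paths of the third kind. Each stops at its piece $e$, which takes a distinct point of $o$ that lies on no path; this is allowed by \eqref{swallow}. Apply all paths and discard $o$. We lose at most $n_0$ points of $o$ and gain $n_0$ new points. No load in $O_q$ increases, so the induction is complete.
\end{proof}

\subsection{One Round}
Give each point of a level-$a$ zone a \emph{home}: a level-$a$ node containing a seed within $R\Lambda^a$ of the point. For a block, use the home of one of its points for all of them. In a small zone the home is the unique node of the component.

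Let $P_v$ be the set of points whose home is $v$ or a descendant of $v$. For the nodes $v$ of level $a$, these sets partition $W_a$. The points of $P_v$ belong to the component containing $v$. They lie within $(R+2)\Lambda^a$ of its seeds, so $P_v$ has diameter $O(K^4)\Lambda^a$.

We build a tree instance on the nodes, joined under a new root.
\begin{itemize}
\item Each block $F_q$ becomes a leaf below its home. The leaf has demand $g_q$ and one item of capacity $g_q$. Every other point adds one unit of demand to its home.
\item Each regular ball $i$, of level $a$ say, becomes an item of capacity $U_i$. Let $T_i$ consist of $B_i$ and the points currently assigned to $i$. The item is attached to every level-$a$ node $v$ such that $P_v$ has a point within $4\Lambda^a$ of $T_i$.
\end{itemize}
By \eqref{inv}, all nodes to which an item is attached lie in one component. Hence $M_0$ is admissible. The current cover $S$ is a solution of this instance.

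Apply Lemma~\ref{lem:tree} with $M_0$, make the flow integral, and convert the result into a cover $S'$. Keep the selected regular balls. In a big zone, replace the item of each selected leaf $F_q$ by $f_q$.

If $m$ leaf items are selected in a small zone, they serve at most $g_1+\dots+g_m$ points. Use $f_1,\dots,f_m$ as in Lemma~\ref{lem:list}(c) instead. The regular balls that served this zone reach all of it, so they can serve its remaining points. Two pieces of one ball together respect that ball's capacity. Thus $S'$ has no more balls than the tree solution has items.

The round keeps a smallest $S'$ over all $t$, with its value of $R$, and adds its balls to $A$. If this $S'$ is larger than $S$, the round changes nothing.

\subsection{Analysis}
\begin{lemma}\label{lem:reach}
Invariant \eqref{inv} is maintained, and the final expansion is $O(K^9)$.
\end{lemma}

\begin{proof}
A remote ball $i\in S'$ serves points within $10K^2\Lambda^{\ell(i)}\le R\Lambda^{\ell(i)}$ of its center, which becomes a seed. A regular ball $i\in S'$ serves points belonging to the same component as the points of $B_i$. As a seed, it lies in or is adjacent to that component. This proves \eqref{inv}.

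A regular ball serves only points within $O(K^4)\Lambda^{\ell(i)}$ of $T_i$. Thus the maximum of $d(c_i,j)/\Lambda^{\ell(i)}$ over assigned pairs grows by an additive $O(K^4)$ per round. It ends at $O(K^5)$. For $r_i>0$ we have $\Lambda^{\ell(i)}<\Lambda r_i$, and a ball of radius zero serves only points at distance zero.
\end{proof}

\begin{lemma}\label{lem:plan}
For some $t$, there is an admissible set $M$ with $|M|\le|M_0|+3\,\OPT/K$ and a plan for $M$ of cost at most
\[
(1-\gamma)|S|+\frac{\gamma}{1-2\gamma}\Bigl(1+\frac3K\Bigr)\OPT .
\]
\end{lemma}

\begin{proof}
Fix an optimal cover $O$. By Lemma~\ref{lem:cut}, for some $t$ at most $\OPT/K$ of its balls are cut. Mark all cells. Also mark the node of every small zone that contains a piece of a cut ball of $O$, or more than $K$ pieces of balls of $O$. This gives the bound on $|M|$. Call a zone marked if it is big or its node is marked. All homes in a marked zone are marked.

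In marked zones, split the points that $O$ assigns to remote balls into disjoint nonempty \emph{stars}. Each star lies in one piece of its ball and has size at most that piece's capacity. One star suffices for an uncut ball. Two stars per piece suffice for a cut ball.

\emph{The first scenario} has probability $\gamma$ and uses the regular balls of $O$. In a marked zone, each point of a star is paid for by the bank at its home. In an unmarked zone with $m\le K$ pieces of $O$, use the items of the first $m$ blocks, or of all blocks if there are fewer. By Lemma~\ref{lem:list}(d), they serve at least as many points as those pieces did. The regular balls of $O$ that served the zone reach all of it, so they can serve the rest.

The other scenarios must therefore deposit, in expectation, $\gamma$ at the home of each point of each star.

\emph{Weights.} Let $C$ be a star in a piece $o$, and consider the list of its zone. Let $q^*$ be the first index at which either $f_{q^*}=o$, or $F_1\cup\dots\cup F_{q^*}$ contains at least $2\gamma|C|$ points of $C$. By Lemma~\ref{lem:list}(a), this index exists and $g_q\ge(1-2\gamma)|C|$ for all $q\le q^*$.

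If $f_{q^*}=o$, put $z_{C,q^*}=\gamma|C|/g_{q^*}$. Otherwise choose $0\le z_{C,q}\le|C\cap F_q|/(2g_q)$ for $q\le q^*$ so that $\sum_qz_{C,q}g_q=\gamma|C|$. All other weights are zero. In both cases
\begin{equation}\label{weights}
\sum_qz_{C,q}\,g_q=\gamma|C|,\qquad \sum_qz_{C,q}\le\frac\gamma{1-2\gamma}.
\end{equation}
The stars are disjoint and a piece has at most two of them. Hence each block satisfies
\[
z_q:=\sum_Cz_{C,q}\le\frac12+\frac{2\gamma}{1-2\gamma}\le1-\gamma .
\]

\emph{The other scenarios} have total probability $1-\gamma$. Use $S$ with its assignment. Independently for each block $F_q$ of a marked zone, add its item with probability $z_q/(1-\gamma)$. An added item serves $F_q$ and frees $g_q$ units of capacity in balls of $S$. Divide this capacity among the stars in proportion to $z_{C,q}$. Divide the share of $C$ equally among its points, and deposit it at their homes. By \eqref{weights}, the expected deposit is exactly $\gamma$ per point.

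We check that these deposits are allowed. Suppose $s\in S$ serves $j'\in F_q$, that $z_{C,q}>0$, and that $j\in C$. Let $a$ be the level of the zone; then $a\le\ell(s)$ by \eqref{inv}. In a small zone, $j$ and $j'$ have the same home, which $s$ reaches.

In a big zone, either $C$ meets $F_q$ or $C\subseteq f_q$. By Lemmas~\ref{lem:cut} and~\ref{lem:list}(b), $d(j,j')\le4\Lambda^a\le4\Lambda^{\ell(s)}$. Since $j\in W_{\ell(s)}$, the ball $s$ is attached to the level-$\ell(s)$ node $v$ with $j\in P_v$. It therefore reaches the home of $j$.

Finally, the cover $S$ contributes $(1-\gamma)|S|$ to the cost. Each ball of $O$ that is regular or lies in an unmarked zone contributes at most $\gamma$. Each star contributes at most $\gamma/(1-2\gamma)$, by \eqref{weights}. Since a cut ball has at most four stars, the bound follows.
\end{proof}

The size of $S$ never exceeds $5\,\OPT$, so $|A|\le5K\cdot\OPT$ during every round. By \eqref{cells}, $|M_0|=O(\OPT/K)$.

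Lemma~\ref{lem:tree}, applied with the set $M$ of Lemma~\ref{lem:plan}, shows that the tree instance has a solution within $6|M|$ of the cost of that plan. Applied with $M_0$, it shows that the algorithm finds a solution within $6|M_0|$ of the best one. As $1/K=\gamma^2$, each round ends with
\[
|S_{\mathrm{new}}|\le(1-\gamma)|S|+\gamma\bigl(1+O(\gamma)\bigr)\OPT .
\]
After $K$ rounds, $|S|\le(1+O(\gamma)+5e^{-1/\gamma})\OPT\le(1+\eps)\OPT$. Together with Lemma~\ref{lem:reach}, this proves the following.

\begin{theorem}\label{thm:scheme}
For every $\eps\in(0,1)$, MGCC has a $(1+\eps,O(\eps^{-18}))$-approximation that runs in time polynomial in the input size and $1/\eps$.
\end{theorem}

\subsection{A Lower Bound on the Expansion}
It is shown in \cite{BBIV} that the expansion cannot stay bounded as $\eps\to0$. For MGCC we give a short quantitative argument. It uses the result of Alimonti and Kann \cite{AK} that, for some $\delta>0$, approximating minimum vertex cover in cubic graphs within $1+\delta$ is NP-hard.

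Fix an integer $\beta\ge1$, put $L=\beta^2$, and let $(V,E)$ be a cubic graph. Create a center $c_v$ for each vertex. For each edge $uv$, create a path $p_0,q_1,p_1,\dots,q_L,p_L$ with unit lengths. Join $c_u$ to $p_0$ and $c_v$ to $p_L$ by edges of length $\beta$. Attach five leaves to each $q_k$ by unit edges, and use the shortest-path metric.

The points are the $p_k$ and the leaves, so there are $6L+1$ for each edge. Each $q_k$ is the center of a ball of radius $1$ and capacity $6$. Each $c_v$ is the center of a ball of radius $\beta$ and capacity $3$.

Even with expansion $\beta$, the points of an edge can be served only by its $L$ small balls and the balls of its two endpoints. Comparing capacities, a cover needs all $L$ small balls and at least one endpoint ball. Conversely, all small balls together with the balls of a vertex cover form an unexpanded cover.

Hence $\OPT=L|E|+\tau$, where $\tau\ge|E|/3$ is the minimum size of a vertex cover. A $(1+\eps,\beta)$-approximation yields a vertex cover of size at most $(1+(3L+1)\eps)\tau$.

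\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, for every integer $\beta\ge1$, finding a $(1+c/\beta^2,\beta)$-approximation for MGCC is NP-hard.
\end{theorem}

\section{Conclusion}\label{sec:concl}
For arbitrary hard capacities, the least expansion that permits a constant ratio is exactly $3$, unless $\mathrm P=\mathrm{NP}$. The least expansion that permits ratio $1+\eps$ is polynomial in $1/\eps$.

Two gaps remain. At expansion $3$, the integrality gap of the natural LP is exactly $2$ for uniform and monotonic capacities. For arbitrary capacities we have only shown that it lies between $2$ and $5$, and we do not know whether a $(2,3)$-approximation exists. For ratio $1+\eps$, the optimal exponent of $1/\eps$ lies between $1/2$ and $18$. It would be interesting to know whether expansion $O(1/\eps)$ suffices.

\end{document}
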